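\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wc}{\rightharpoonup}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Short proofs for relaxed energies]{Short Proofs on Relaxed Energies for Harmonic Maps and the Faddeev Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giaquinta, Hong and Yin proved that minimizers of a quartic perturbation of the Dirichlet energy converge to a partially regular minimizer of the relaxed energy. We derive this theorem from one comparison with a harmonic function and a first order differential inequality, without a monotonicity formula or an earlier partial regularity theorem. We also give a short proof of their theorem that the relaxed Faddeev energy has a minimizer of Hopf degree $\pm1$.
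\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth bounded domain $\Omega\subset\R^3$ and a map $u_0\in C^\infty(\bar\Omega;S^2)$. A subscript $\gamma$ on a space of maps prescribes the boundary value $\gamma=u_0|_{\partial\Omega}$. We write
\[
E(u)=\int_\Omega|\nabla u|^2\,dx,\qquad
m=\inf\{E(v): v\in C^\infty_\gamma(\bar\Omega;S^2)\},
\]
and call $u\in W^{1,2}(\Omega;S^2)$ weakly harmonic if $\Delta u+|\nabla u|^2u=0$ in distributions.

Hardt and Lin \cite{HL} found that $m$ can exceed the minimum of $E$ in $W^{1,2}_\gamma(\Omega;S^2)$. The functional which accounts for this gap is the relaxed energy
\[
F(u)=E(u)+2\sup_{\|\nabla\xi\|_\infty\le1}\int_\Omega\big(D(u)-D(u_0)\big)\cdot\nabla\xi\,dx,
\]
where
\[
D(u)=(u\cdot\partial_2u\times\partial_3u,\ u\cdot\partial_3u\times\partial_1u,\ u\cdot\partial_1u\times\partial_2u).
\]
Bethuel, Brezis and Coron \cite{BBC} showed that $F$ is sequentially weakly lower semicontinuous on $W^{1,2}_\gamma(\Omega;S^2)$, and that
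\begin{equation}\label{bbc}
F=E\ \text{ on }C^\infty_\gamma(\bar\Omega;S^2),\qquad \min_{W^{1,2}_\gamma(\Omega;S^2)}F=m.
\end{equation}
Giaquinta, Hong and Yin \cite{GHY} approximated $F$ by the functionals
\[
E_\eps(u)=\int_\Omega\big(|\nabla u|^2+\eps^2|\nabla u|^4\big)\,dx.
\]
The first part of this paper is a new proof of their Theorem 1.1. We obtain it with a global bound on the singular set in place of their local one.

\begin{thm}\label{A}
Let $u_\eps$ minimize $E_\eps$ in $W^{1,4}_\gamma(\Omega;S^2)$ and let $\eps_k\to0$. Then a subsequence of $u_{\eps_k}$ converges weakly in $W^{1,2}$ to a minimizer $u$ of $F$ in $W^{1,2}_\gamma(\Omega;S^2)$. The map $u$ is weakly harmonic in $\Omega$ and smooth in an open set $\Omega_0\subset\Omega$ with $\mathcal H^1(\Omega\setminus\Omega_0)\le Cm$, where $C$ is an absolute constant.
\end{thm}

Partial regularity for minimizers of $F$ is due to Giaquinta, Modica and Sou\v cek \cite{GMS}, who used Cartesian currents. Lin \cite{L} studied minimizing sequences of continuous maps through their defect measures. Miao \cite{Mi} did so through approximate monotonicity and a continuous version of Luckhaus' lemma. The proof in \cite{GHY} derives a monotonicity formula and then invokes the argument of Evans \cite{Ev}, which rests on Hardy space estimates.

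We need none of these tools, and no blow-up. If the energy on a sphere $\partial B_r$ is small, the normalized harmonic extension is an admissible competitor. It shows that the energy $f(r)$ in $B_r$ satisfies $f\le\frac23rf'$, up to an error tending to zero. If the energy on $\partial B_r$ is not small, then $f'(r)$ is large and no competitor is needed. The two cases together give $f(r)\le Cr^{3/2}$, and hence H\"older continuity. As in \cite{GHY}, the result of \cite{BBC} is quoted to identify the limit as a minimizer of $F$. It plays no part in the regularity proof, which uses only textbook linear theory.

The scheme is the one Morrey \cite{Mo} used in two dimensions. Projecting an extension onto the target is familiar from \cite{SU,HKL}, and the fact that harmonic extensions of maps of small mean oscillation stay near the target is known from \cite{BN}. The closest earlier work is that of Rivi\`ere \cite{Ri}. He uses an epiperimetric inequality of the same form as Lemma \ref{ext}, for harmonic maps of small energy, as one step in the regularity theory of a gauge theoretic approximation of $F$. What we add is a direct linear proof of such an inequality, and the observation that it alone gives the decay for every minimizing sequence.

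\medskip
The second part concerns the Faddeev energy and the Hopf degree of maps $u:\R^3\to S^2$,
\[
E_F(u)=\int_{\R^3}\Big(|\nabla u|^2+\frac12|D(u)|^2\Big)dx,\qquad
Q(u)=\frac1{16\pi^2}\int_{\R^3}\eta(u)\cdot D(u)\,dx.
\]
Here $|D(u)|^2=\sum_{i<j}|\partial_iu\times\partial_ju|^2$, and $\eta(u)=\curl\big(\frac1{4\pi|x|}*D(u)\big)$ is the Coulomb gauge. Let $X$ be the set of maps with $E_F(u)<\infty$, and let $X_d=\{u\in X:Q(u)=d\}$. We write $u_k\wc u$ if $u_k\to u$ in $L^2_{\rm loc}$ and $E_F(u_k)$ is bounded.

In \cite{GHY}, $H_d$ consists of the smooth maps in $X_d$ which tend to a constant at infinity, at a rate that is left unspecified. We allow $H_d$ to be any translation invariant class of smooth maps in $X_d$ which contains those that are constant outside a compact set. For $u\in X_d$ the relaxed energy is
\[
\tilde E_F(u)=\inf\Big\{\liminf_{k\to\infty}E_F(u_k):u_k\in H_d,\ u_k\wc u\Big\},\qquad\inf\emptyset=+\infty .
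\]
The following is Theorem 1.4 of \cite{GHY}.

\begin{thm}\label{B}
If $d=\pm1$, then $\tilde E_F$ attains its minimum on $X_d$, and
\[
\min_{X_d}\tilde E_F=\inf_{H_d}E_F .
\]
\end{thm}

As in \cite{GHY}, we follow the strategy of Lin and Yang \cite{LY1,LY2}: a minimizing sequence splits into pieces of integer degree, and explicit energy bounds leave room for only one piece of nonzero degree. We work directly with a smooth minimizing sequence. This removes the perturbed functional, the density theorem, the lifting of Sobolev maps and the extension across cubes used in \cite{GHY}. They are replaced by one application of the Poincar\'e inequality to the Brouwer degree, in the spirit of \cite{Sv,EM}.

The two parts are independent. The paper \cite{GHY} also supplements Theorem \ref{A} with a description of the limit current and a version for manifolds of higher dimension; these supplements are not treated here.

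\section{Partial regularity for the relaxed Dirichlet energy}

We write $\nabla_T$ for the tangential gradient on a sphere.

\begin{lem}\label{ext}
There is an absolute constant $\delta>0$ with the following property. If $g\in W^{1,2}(\partial B_r;S^2)$ is continuous and
\[
M:=\int_{\partial B_r}|\nabla_Tg|^2\le\delta,
\]
then $g$ has an extension $w\in W^{1,2}(B_r;S^2)\cap C^0(\bar B_r)$ with $\int_{B_r}|\nabla w|^2\le\frac23rM$.
\end{lem}

\begin{proof}
By scaling we take $r=1$. Let $h\in C^0(\bar B_1;\R^3)$ be the harmonic function with boundary value $g$. Expand $g=\sum_{l\ge0}g_l$ in spherical harmonics and put $a_l=\|g_l\|_{L^2}^2$. Then $M=\sum l(l+1)a_l$ and $h(s\theta)=\sum s^lg_l(\theta)$. Hence, for $0<s<1$,
\begin{align}
\int_{B_1}|\nabla h|^2&=\sum l\,a_l\le\tfrac12M,\label{h1}\\
\int_{\partial B_s}|\nabla h|^2&=\sum l(2l+1)s^{2l}a_l\le2M,\label{h2}\\
\int_{\partial B_s}(1-|h|)^2&\le\int_{S^2}|g(\theta)-h(s\theta)|^2d\theta=\sum(1-s^l)^2a_l\le(1-s)^2M.\label{h3}
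\end{align}
Fix $y\in B_1$ and let $t=1-|y|$. The ball $B_t(y)$ meets $\partial B_s$ only if $1-2t<s<1$, and the mean of $h$ over it is $h(y)$. So \eqref{h3}, the Poincar\'e inequality and \eqref{h2} give
\[
\int_{B_t(y)}(1-|h|)^2\le8t^3M,\qquad
\int_{B_t(y)}|h-h(y)|^2\le Ct^2\int_{B_t(y)}|\nabla h|^2\le Ct^3M.
\]
By the triangle inequality, $(1-|h(y)|)^2\le CM$. Thus $|h|^2\ge\frac34$ in $B_1$ if $\delta$ is small. The map $w=h/|h|$ then satisfies $|\nabla w|^2\le\frac43|\nabla h|^2$, and \eqref{h1} concludes the proof.
\end{proof}

Our competitors will lie in the class
\[
\mathcal C=W^{1,2}_\gamma(\Omega;S^2)\cap C^0(\bar\Omega).
\]
If $v\in\mathcal C$, then truncation and mollification of $v-u_0$ give $\psi_j\in C_c^\infty(\Omega;\R^3)$ with $u_0+\psi_j\to v$ uniformly and in $W^{1,2}$. The smooth maps $(u_0+\psi_j)/|u_0+\psi_j|$ also converge to $v$ in $W^{1,2}$. Therefore
\begin{equation}\label{C}
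E(v)\ge m\qquad\text{for all }v\in\mathcal C.
\end{equation}
The same approximation, with \eqref{bbc} and lower semicontinuity, gives $F\le E$ on $\mathcal C$.

\begin{lem}\label{decay}
Let $v\in\mathcal C$ and $B_R(y)\subset\Omega$. If $\int_{B_R(y)}|\nabla v|^2\le\frac23\delta R$, then
\[
\int_{B_r(y)}|\nabla v|^2\le\tfrac23\delta R\Big(\frac rR\Big)^{3/2}+E(v)-m\qquad\text{for }0<r\le R.
\]
\end{lem}

\begin{proof}
Put
\[
f(r)=\int_{B_r(y)}|\nabla v|^2-\big(E(v)-m\big),\qquad\phi(r)=\tfrac23\delta R\Big(\frac rR\Big)^{3/2}.
\]
The function $f$ is absolutely continuous. For almost every $r$, the restriction of $v$ to $\partial B_r(y)$ is in $W^{1,2}$ and has tangential energy at most $f'(r)$. If $f'(r)\le\delta$ for such an $r$, replace $v$ in $B_r(y)$ by the map of Lemma \ref{ext}. The new map is in $\mathcal C$, so \eqref{C} gives $f(r)\le\frac23rf'(r)$. Consequently
\[
f'\ge\min\Big\{\delta,\frac{3f}{2r}\Big\}\quad\text{a.e. in }(0,R),\qquad\text{whereas}\qquad\phi'=\frac{3\phi}{2r}\le\delta .
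\]
So $f'\ge\phi'$ almost everywhere on $\{f>\phi\}$, and $(f-\phi)^+$ is nondecreasing. It vanishes at $r=R$, and hence on all of $(0,R]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Step 1: the limit minimizes $F$.} The maps $u_k=u_{\eps_k}$ are in $\mathcal C$, since $W^{1,4}(\Omega)\subset C^0(\bar\Omega)$. For each $v\in C^\infty_\gamma(\bar\Omega;S^2)$,
\[
m\le E(u_k)\le E_{\eps_k}(v)\to E(v).
\]
Hence $E(u_k)\to m$. Along a subsequence, $u_k$ converges to some $u\in W^{1,2}_\gamma(\Omega;S^2)$ weakly in $W^{1,2}$ and strongly in $L^2$. We may also assume that $|\nabla u_k|^2dx$ converges weakly to a Radon measure $\mu$ on $\Omega$, with $\mu(\Omega)\le m$. Since $F(u)\le\liminf F(u_k)\le m$, the map $u$ minimizes $F$ by \eqref{bbc}.

\smallskip
\emph{Step 2: the limit is weakly harmonic.} We use the usual conservation law (cf.\ \cite{He,GHY}). Let $\zeta\in C_c^\infty(\Omega)$, $e\in S^2$ and $t\in\R$. Rotating $u_k(x)$ about $e$ by the angle $t\zeta(x)$ gives a map in $\mathcal C$ whose $i$-th partial derivative has length $|\partial_iu_k+t\,\partial_i\zeta\,e\times u_k|$. By \eqref{C},
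\[
m\le E(u_k)+2t\sum_i\int_\Omega\partial_i\zeta\;e\cdot(u_k\times\partial_iu_k)+t^2\int_\Omega|\nabla\zeta|^2 .
\]
Letting $k\to\infty$ and then $t\to0^\pm$, we get $\sum_i\partial_i(u\times\partial_iu)=0$. Testing this with $u\times\psi$, where $\psi\in C_c^\infty(\Omega;\R^3)$, gives $\int\nabla u\cdot\nabla\psi=\int|\nabla u|^2u\cdot\psi$.

\smallskip
\emph{Step 3: the set $\Omega_0$.} Let $\Omega_0$ be the set of points $x$ for which there is an $R>0$ with
\[
\bar B_{2R}(x)\subset\Omega\qquad\text{and}\qquad\mu(\bar B_{2R}(x))<\tfrac23\delta R.
\]
For such $x$ and $R$, and for all large $k$, Lemma \ref{decay} applies to $u_k$ on each ball $B_R(y)$ with $y\in B_R(x)$. Letting $k\to\infty$, we find
\begin{equation}\label{morrey}
\int_{B_r(y)}|\nabla u|^2\le\mu(B_r(y))\le\delta R^{-1/2}r^{3/2}\qquad\text{for }y\in B_R(x),\ 0<r\le R.
\end{equation}
In particular $B_R(x)\subset\Omega_0$, so $\Omega_0$ is open. If $x\in\Omega\setminus\Omega_0$, then $\mu(\bar B_\rho(x))\ge\delta\rho/3$ for all small $\rho$. Vitali's covering lemma therefore gives $\mathcal H^1(\Omega\setminus\Omega_0)\le30m/\delta$.

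\smallskip
\emph{Step 4: smoothness in $\Omega_0$.} By \eqref{morrey} and Morrey's Dirichlet growth theorem, $u\in C^{0,1/4}_{\rm loc}(\Omega_0)$. It is classical that a H\"older continuous weakly harmonic map is smooth, and we recall why. Let $B_r$ be a small ball centered in a given compact subset of $\Omega_0$, and let $h$ be the harmonic function equal to $u$ on $\partial B_r$. The maximum principle gives $|u-h|\le Cr^{1/4}$, so by Step 2
\begin{equation}\label{camp}
\int_{B_r}|\nabla(u-h)|^2=\int_{B_r}|\nabla u|^2\,u\cdot(u-h)\le Cr^{1/4}\int_{B_r}|\nabla u|^2 .
\end{equation}
Campanato's iteration \cite[Chapter III]{G} now gives $\int_{B_r}|\nabla u|^2\le Cr^{3-1/8}$. The right side of \eqref{camp} is then at most $Cr^{3+1/8}$, and the same iteration for the mean oscillation of $\nabla u$ gives $\nabla u\in C^{0,1/16}_{\rm loc}(\Omega_0)$. Schauder estimates for $-\Delta u=|\nabla u|^2u$ yield $u\in C^\infty(\Omega_0)$.
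\end{proof}

\begin{rem}
Steps 2--4 use only that $u_k\in\mathcal C$ and $E(u_k)\to m$. It is also shown in \cite{BBC} that every minimizer of $F$ is the weak limit of such a sequence. So the proof applies to all minimizers of $F$, and recovers the partial regularity theorem of \cite{GMS}.
\end{rem}

\section{Basic facts on the Faddeev energy}

Let $u\in X$, and write $D=D(u)$ and $\eta=\eta(u)$. Since $|D|\le\frac12|\nabla u|^2$, we have
\begin{equation}\label{D}
E_F(u)\ge2\|D\|_1+\tfrac12\|D\|_2^2,\qquad\|D\|_{6/5}\le\|D\|_1^{2/3}\|D\|_2^{1/3}.
\end{equation}
The operator $D\mapsto\eta$ is linear and commutes with translations. By Plancherel's theorem and the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{eta}
\|\nabla\eta\|_2\le\|D\|_2,\qquad\|\eta\|_2\le C\|D\|_{6/5}.
\end{equation}
If $u$ is smooth, then $\operatorname{div}D=0$, so $\eta$ is smooth and $\curl\eta=D$. We denote by $E_F(u;B)$ and $Q(u;B)$ the integrals defining $E_F(u)$ and $Q(u)$, restricted to a ball $B$.

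\begin{lem}\label{weak}
If $u_k\wc u$, then $u\in X$, and for every ball $B$
\[
E_F(u;B)\le\liminf_{k\to\infty}E_F(u_k;B),\qquad Q(u;B)=\lim_{k\to\infty}Q(u_k;B).
\]
\end{lem}

\begin{proof}
The gradients converge weakly in $L^2$. The identity
\[
2\,\partial_iu\times\partial_ju=\partial_i(u\times\partial_ju)-\partial_j(u\times\partial_iu)
\]
shows that $\partial_iu_k\times\partial_ju_k\to\partial_iu\times\partial_ju$ in distributions, hence weakly in $L^2$. So $D(u_k)\to D(u)$ in distributions, and by \eqref{D} weakly in $L^2$ and in $L^{6/5}$. By \eqref{eta} and Rellich's theorem, $\eta(u_k)\to\eta(u)$ in $L^2(B)$. All the assertions follow.
\end{proof}

Let $\Pi(z)=(2\bar z_1z_2,\,|z_1|^2-|z_2|^2)$ be the Hopf map from $S^3\subset\mathbb C^2$ to $S^2\subset\mathbb C\times\R$, and let $\alpha=\operatorname{Im}(\bar z_1dz_1+\bar z_2dz_2)$. With $\omega$ the area form of $S^2$ and $\vol$ the volume form of $S^3$, one has
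\begin{equation}\label{hopf}
\Pi^*\omega=2\,d\alpha,\qquad\alpha\wedge d\alpha=2\vol,\qquad|\xi|^2=\alpha(\xi)^2+\tfrac14|d\Pi(\xi)|^2
\end{equation}
for all tangent vectors $\xi$ of $S^3$.

The next two bounds are known \cite{VK,Wa,LY2}. We include the computations because the constants matter.

\begin{lem}\label{bounds}
Let $c_0=8\sqrt2\,3^{3/8}\pi^2$. Then $E_F(u)\ge c_0|Q(u)|^{3/4}$ for all $u\in X$, and
\[
\inf_{H_{\pm1}}E_F\le32\sqrt2\,\pi^2<(1+2^{3/4})\,c_0 .
\]
\end{lem}

\begin{proof}
The sharp Sobolev inequality \cite{Ta} reads $\|\eta\|_6\le S\|\nabla\eta\|_2$ with $S=3^{-1/2}(2/\pi)^{2/3}$. By \eqref{D} and \eqref{eta},
\[
16\pi^2|Q(u)|\le\|\eta\|_6\|D\|_{6/5}\le S\big(\|D\|_1^{1/2}\|D\|_2\big)^{4/3}\le S\big(E_F(u)/2\big)^{4/3}.
\]
This is the lower bound.

For the upper bound, let $\Phi$ be $\Pi$ composed with the inverse stereographic projection $\R^3\to S^3$ of conformal factor $\lambda=2a/(a^2+|x|^2)$, where $a=1/\sqrt2$. By \eqref{hopf}, $|\nabla\Phi|^2=8\lambda^2$ and $|D(\Phi)|=4\lambda^2$. Thus
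\[
E_F(\Phi)=8\int_{\R^3}(\lambda^2+\lambda^4)=32\pi^2a+16\pi^2/a=32\sqrt2\,\pi^2 .
\]
We have $\Phi-\Phi(\infty)=O(|x|^{-1})$ and $\nabla\Phi=O(|x|^{-2})$. Interpolate between $\Phi$ and $\Phi(\infty)$ on $B_{2R}\setminus B_R$ and normalize. For large $R$ this changes the energy by $O(1/R)$ and preserves the homotopy class, so it gives a map in $H_1$ or $H_{-1}$. The reflection $x\mapsto-x$ provides the other sign.

Finally, $3^{3/8}>\frac32$ and $2^{3/4}>\frac53$, so $3^{3/8}(1+2^{3/4})>4$.
\end{proof}

\section{Hopf lift and integrality of the degree}

The degree of every map in $X$ is known to be an integer \cite{LY1,HLY}. We need this only for weak limits of smooth maps, and in that case there is a short argument. The lift used in it is standard (see \cite{Ri2}).

\begin{lem}\label{near}
There is an absolute constant $C$ such that, for every smooth $u\in X$ and every $r>0$,
\[
\dist\big(Q(u;B_r),\Z\big)\le C\int_{\partial B_r}\big(|\nabla u|^2+|\eta(u)|^2\big).
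\]
\end{lem}

\begin{proof}
View $\eta=\eta(u)$ as a $1$-form, so that $d\eta=u^*\omega$. As $\R^3$ is contractible, $u=\Pi\circ U_0$ for a smooth map $U_0:\R^3\to S^3$. The form $\eta-2U_0^*\alpha$ is closed, so it equals $2\,d\theta$ for some function $\theta$. The lift $U=e^{i\theta}U_0$ satisfies $\eta=2U^*\alpha$, and \eqref{hopf} gives
\[
\eta\wedge d\eta=8\,U^*\vol,\qquad4|\nabla U|^2=|\eta|^2+|\nabla u|^2 .
\]

Let $N(y)=\deg(U,B_r,y)$ be the Brouwer degree, which is defined for almost every $y\in S^3$. By the area formula, $N$ is integrable and $\int_{B_r}U^*\tau=\int_{S^3}N\tau$ for every smooth $3$-form $\tau$. Since $S^3$ has volume $2\pi^2$, the choice $\tau=\vol$ shows that $Q(u;B_r)$ is the mean value $\bar N$ of $N$. The choice $\tau=d\beta$ gives
\[
\Big|\int_{S^3}N\,d\beta\Big|=\Big|\int_{\partial B_r}U^*\beta\Big|\le\|\beta\|_\infty\int_{\partial B_r}|\nabla U|^2 .
\]
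So $N$ has total variation at most $\int_{\partial B_r}|\nabla U|^2$. Because $N$ takes integer values, the Poincar\'e inequality in $BV(S^3)$ yields
\[
\dist(\bar N,\Z)\le\frac1{2\pi^2}\int_{S^3}|N-\bar N|\le C\int_{\partial B_r}|\nabla U|^2 .\qedhere
\]
\end{proof}

\begin{cor}\label{int}
If the maps $u_k$ are smooth and $u_k\wc u$, then $Q(u)\in\Z$.
\end{cor}

\begin{proof}
Integrate Lemma \ref{near} in $r$. By \eqref{D} and \eqref{eta}, the integrals $\int_0^\infty\dist(Q(u_k;B_r),\Z)\,dr$ are bounded uniformly in $k$. Lemma \ref{weak} and Fatou's lemma give
\[
\int_0^\infty\dist\big(Q(u;B_r),\Z\big)\,dr<\infty .
\]
The integrand tends to $\dist(Q(u),\Z)$ as $r\to\infty$, so this number is zero.
\end{proof}

\section{Existence of a minimizer of the relaxed Faddeev energy}

In the following lemma, the estimate on cubes is the vanishing argument of Lions \cite{Li}, and the grouping of cubes comes from \cite{LY1}.

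\begin{lem}\label{split}
Let $d\ne0$ be an integer, and let $u_k\in X_d$ be smooth maps with $E_F(u_k)\to\ell<\infty$. Along a subsequence, there are points $x_k^1,\dots,x_k^J\in\R^3$ and maps $v_1,\dots,v_J\in X$ such that
\[
u_k(\cdot+x_k^j)\wc v_j,\qquad Q(v_j)\in\Z,\qquad\sum_{j=1}^JQ(v_j)=d,\qquad\sum_{j=1}^JE_F(v_j)\le\ell .
\]
\end{lem}

\begin{proof}
Write $D_k=D(u_k)$ and $\eta_k=\eta(u_k)$. Tile $\R^3$ by unit cubes $K$ and set
\[
b_k(K)=\int_K\big(|\eta_k|^2+|\nabla\eta_k|^2+|D_k|+|D_k|^2\big).
\]
By \eqref{D} and \eqref{eta}, $\sum_Kb_k(K)\le\Lambda$ with $\Lambda$ independent of $k$. The H\"older and Sobolev inequalities on $K$ give
\[
\int_K|\eta_k||D_k|\le\|\eta_k\|_{L^6(K)}\|D_k\|_{L^1(K)}^{2/3}\|D_k\|_{L^2(K)}^{1/3}\le C\,b_k(K)^{4/3}.
\]
Fix $t>0$ with $Ct^{1/3}\Lambda\le\frac12$, and call $K$ heavy for $u_k$ if $b_k(K)>t$. There are at most $\Lambda/t$ heavy cubes. The remaining cubes contribute at most $\frac12$ to $\int|\eta_k||D_k|$, so heavy cubes exist because $d\neq0$.

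Pass to a subsequence along which the number of heavy cubes is constant, and label them. We may assume that the distance between any two of them either stays bounded or tends to infinity. This divides them into $J$ clusters of bounded diameter which move apart. Choose a point $x_k^j$ in the $j$-th cluster. By Rellich's theorem we may assume that $u_k(\cdot+x_k^j)\wc v_j$, and then $Q(v_j)\in\Z$ by Corollary \ref{int}.

Let $R$ be large. For all large $k$ the balls $B_R(x_k^j)$ are disjoint and cover the heavy cubes. Hence
\[
\Big|d-\sum_jQ\big(u_k;B_R(x_k^j)\big)\Big|\le\frac12,\qquad\sum_jE_F\big(u_k;B_R(x_k^j)\big)\le E_F(u_k).
\]
Let $k\to\infty$, using Lemma \ref{weak}, and then let $R\to\infty$. We obtain $\sum_jE_F(v_j)\le\ell$ and $|d-\sum_jQ(v_j)|\le\frac12$. The last difference is an integer, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\ell=\inf_{H_d}E_F$. By definition, $\tilde E_F\ge\ell$ on $X_d$. Apply Lemma \ref{split} to maps $u_k\in H_d$ with $E_F(u_k)\to\ell$. The integers $d_j=Q(v_j)$ have sum $d=\pm1$, and Lemma \ref{bounds} gives
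\[
\sum_j|d_j|^{3/4}\le\ell/c_0<1+2^{3/4}<3 .
\]
So at most two of them are nonzero. If exactly two were nonzero, one would have modulus at least $2$ because their sum is odd, and the inequality would fail. Hence $d_j=d$ for some $j$, that is, $v_j\in X_d$. The translates $u_k(\cdot+x_k^j)$ lie in $H_d$ and converge weakly to $v_j$. Therefore $\tilde E_F(v_j)\le\ell$, and $v_j$ is the required minimizer.
\end{proof}

\end{document}
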